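\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{Im}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}

\title{Arithmetic Rank Is Not Preserved by Completion}
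\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For an ideal $I$ in a noetherian ring $A$, the arithmetic rank $\ara(I)$ is the least number of elements that generate $I$ up to radical. The ideal is a set-theoretic complete intersection if $\ara(I)$ equals its height. Upper bounds for this number come from constructions of equations, such as those of Eisenbud and Evans \cite{EE} and of Cowsik and Nori \cite{CN}. The main lower bounds come from connectedness \cite{H1}, local cohomology \cite{H2} and \'etale cohomology \cite{BS}. We refer to the survey of Lyubeznik \cite{Ly}.

Much less is known about how arithmetic rank responds to simple changes of the ring. For instance, Batavia, Pandey and Walther \cite[Question D]{BPW} recently asked what happens when a variable is adjoined to both the ring and the ideal. This article deals with completion. For a local ring $A$ with completion $\widehat A$, clearly $\ara(I\widehat A)\leq \ara(I)$.

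\begin{question}\label{Q}
Suppose $I$ is an ideal in a local ring $A$, essentially of finite type over a field. Is $\ara(I)=\ara(I\widehat A)$? Is this so at least when $A$ is regular and $I$ is prime?
\end{question}

In particular, this asks whether being a set-theoretic complete intersection is an analytic property, as being a complete intersection is. The local forms of the lower bounds above cannot decide the question, because they are lower bounds for $\ara(I\widehat A)$ as well. We are not aware of an earlier answer in the literature. We show that both parts have a negative answer. Recall that a field is formally real if $-1$ is not a sum of squares in it; $\BQ$ and $\BR$ are examples.

\begin{theorem}\label{introReg}
Suppose $k$ is a formally real field, $n\geq 2$ is even and $d\geq 2n$. Let $R$ be the local ring of $\BA^d_k$ at the origin. Then there is a prime ideal $P\subseteq R$ of height $n$, such that
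$$
\ara(P\widehat R)=n<\ara(P).
$$
\end{theorem}

The first case can be written down completely.

\begin{theorem}\label{introEx}
Suppose $k$ is formally real and $R=k[x,y,z,w]_{(x,y,z,w)}$. Put
$$
a=x^2+y^2,\qquad e=y^2+z^2,\qquad p=xz+yw,\qquad q=xz-yw,
$$
$$
I=\left(x^2+y^2+z^2+w^2,\;\; a^2+p^3+aq^3,\;\; aq+ep^2+q^4\right)R.
$$
Then $\sqrt I$ is a prime ideal of height two, and $\ara(I)=3$. However, $I\widehat R$ is generated up to radical by the two elements
$$
x^2+y^2+z^2+w^2\qquad\text{and}\qquad (a+uq^3)^2+up\,(p+ueq^2)^2,
$$
where $u\in\widehat R$ is the power series satisfying $u=1+e^3u^2$.
\end{theorem}

In a regular local ring, a drop from three to two is the smallest possible case (see Lemma \ref{rankOne}). Behind both theorems is a general fact on linkage, in the spirit of Peskine and Szpiro \cite{PS}. Under mild hypotheses, a subvariety is linked in one step to an irreducible subvariety which is analytically a set-theoretic complete intersection.

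\begin{theorem}\label{introLink}
Suppose $X$ is a geometrically integral affine variety of dimension $d$, over an infinite field $k$. Let $x\in X$ be a closed point and $A=\mathcal O_{X,x}$. Let $Z\subseteq X$ be an integral closed subvariety through $x$, of codimension $h$ with $1\leq h<d$. Assume $X$ is regular at the generic point of $Z$. Then there are $f_1,\ldots,f_h\in\mathcal O(X)$ and a geometrically integral closed subvariety $V\neq Z$ through $x$, of codimension $h$, such that:
\begin{enumerate}
\item the zero set of $f_1,\ldots,f_h$ is $Z\cup V$;
\item the cycle $[Z]+[V]$ is rationally equivalent to zero on $X$;
\item the prime ideal $P\subseteq A$ of $V$ satisfies $\ara(P\widehat A)=h$.
\end{enumerate}
\end{theorem}

The mechanism is as follows. The $h$ formal equations of $V$ vanish with different multiplicities on different analytic branches. Since $V$ is irreducible, any $h$ algebraic equations must vanish with the same multiplicity on all of them. So an obstruction that is additive over the branches can vanish for the first weighting and survive for the second. For singular rings, the Chow group is such an obstruction, and no reality condition is needed.

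\begin{theorem}\label{introSing}
Suppose $k$ is any infinite field and $h\geq 1$. Let $A$ be the local ring at the vertex of the cone $x_0y_0+\cdots+x_hy_h=0$. Then there is a prime ideal $P\subseteq A$ of height $h$, with $\ara(P\widehat A)=h<\ara(P)$.
\end{theorem}

For the regular rings in Theorem \ref{introReg}, the Chow groups vanish in positive codimension. There we use a homotopy obstruction, namely the intersection number of the complex points of $V$ with the real points of the ambient space.

\begin{remark}
Two of the ingredients have known origins. The factorization in Section \ref{secFact} is a variant, for divisors that need not be principal, of the classical splitting of the node $y^2=x^2(1+x)$ into two branches. The intersection number of Section \ref{secObs} is, for cones and up to normalization, the shade number introduced by Viro \cite{V}.
\end{remark}

\begin{remark}
Our regular examples need a formally real ground field. We do not know whether equality holds in regular local rings over an algebraically closed field. We also do not know whether the arithmetic rank can drop by more than one.
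\end{remark}

Section \ref{secPre} collects the preliminaries. Theorems \ref{introLink} and \ref{introSing} are proved in Section \ref{secLink}, using Section \ref{secFact}. Theorems \ref{introReg} and \ref{introEx} are proved in Section \ref{secReg}, using Section \ref{secObs}. A standard computation of Chow groups is recalled in Appendix \ref{secApp}.

\section{Notations and Preliminaries}\label{secPre}

\begin{notations}
All rings are commutative and noetherian. For a local ring $A$, $\widehat A$ denotes the completion at the maximal ideal. By flatness, $I$ and $I\widehat A$ have the same height. So, by Krull's theorem, every proper ideal $I$ satisfies
$$
\mathrm{height}(I)\leq \ara(I\widehat A)\leq \ara(I).
$$
On a normal scheme, $\dv(f)$ is the Weil divisor of a rational function $f$. An inequality $\dv(f)\geq D$ is regarded as true when $f=0$.

Our reference for cycles is \cite{F}. For a closed point $x$ of an integral variety $X$ of dimension $d$, and $A=\mathcal O_{X,x}$, write
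$$
CH^h(A)=\varinjlim_{U} CH_{d-h}(U),
$$
where $U$ runs through the open neighborhoods of $x$. When $A$ is normal, $CH^1(A)$ is the divisor class group of $A$.
\end{notations}

We use Bertini's theorem in the following form \cite[Th\'eor\`eme 6.10, Corollaire 6.11]{J}.

\begin{theorem}[Bertini]\label{bertini}
Suppose $W$ is a geometrically integral variety of dimension at least two, over an infinite field. Let $\varphi:W\to\BP^N$ be a morphism, which is an immersion on a dense open subset $W^{\circ}$. Then, for a general hyperplane $H$, the scheme $\varphi^{-1}(H)$ is geometrically irreducible, and $\varphi^{-1}(H)\cap W^{\circ}$ is nonempty and geometrically reduced.
\end{theorem}

The following consequence will reduce Theorem \ref{introLink} to a statement on divisors.

\begin{lemma}\label{cut}
With the hypotheses of Theorem \ref{introLink}, there are functions $f_1,\ldots,f_{h-1}$ vanishing on $Z$, with the following property. Their zero set $Y$, with its reduced structure, is geometrically integral of dimension $d-h+1$, and $\mathcal O_{Y,Z}$ is a discrete valuation ring.
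\end{lemma}

\begin{proof}
Put $Y_0=X$. Suppose $j\leq h-2$, and the reduced zero set $Y_j$ of $f_1,\ldots,f_j$ is geometrically integral of dimension $d-j$, with $\mathcal O_{Y_j,Z}$ regular. Let $p_i$ be finitely many generators of the ideal of $Z$, and let $t_l$ be finitely many generators of the $k$-algebra $\mathcal O(X)$. The span $L$ of all the $p_i$ and $p_it_l$ defines an immersion of $Y_j\setminus Z$ in a projective space.

Take $f_{j+1}\in L$ general. By (\ref{bertini}), its zero scheme in $Y_j\setminus Z$ is geometrically integral. Since $Z$ has codimension at least two in $Y_j$, no component of the zero set $Y_{j+1}$ of $f_{j+1}$ in $Y_j$ lies in $Z$. So $Y_{j+1}$ is geometrically integral of dimension $d-j-1$. Further, $L$ generates the maximal ideal of $\mathcal O_{Y_j,Z}$, so $f_{j+1}$ is not in the square of this ideal. Hence $\mathcal O_{Y_j,Z}/(f_{j+1})$ is regular, and it equals $\mathcal O_{Y_{j+1},Z}$. The lemma follows by induction.
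\end{proof}

We also record a case in which completion does no harm.

\begin{lemma}\label{rankOne}
Suppose $A$ is a normal local domain with torsion divisor class group, and $I$ is a proper ideal with $\ara(I\widehat A)\leq 1$. Then $\ara(I)=\ara(I\widehat A)$.
\end{lemma}

\begin{proof}
We may assume $I\neq 0$, so that $\ara(I\widehat A)=1$. Let $\p$ be a minimal prime of $I$. By flatness, a minimal prime of $\p\widehat A$ is minimal over $I\widehat A$, and has the same height as $\p$. So $\p$ has height one. A positive multiple of the sum of these prime divisors is principal. Hence $\ara(I)=1$.
\end{proof}

\section{A Quadratic Factorization}\label{secFact}

In this section we produce the formal equation.

\begin{proposition}\label{factor}
Suppose $B$ is a domain, finitely generated over a field, with normalization $\nu:\Spec C\to\Spec B$. Let $\m$ be a maximal ideal of $B$, and let $\widehat B$ be the $\m$-adic completion. Let $a,r,s,\gamma\in\m$ satisfy
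$$
rs=a^3\gamma,\qquad a\neq 0,\qquad b:=a^2+r+as\neq 0.
$$
Assume there are effective divisors $D,E$ on $\Spec C$, such that
$$
\dv(a)=D+E,\qquad \dv(r)\geq 2D,\qquad \dv(s)\geq E.
$$
Then $F:=\dv(b)-D$ is effective. Let $P\subseteq B$ be the ideal of $\nu(\mathrm{Supp}\,F)$, let $u\in\widehat B$ be the solution of $u=1+\gamma u^2$, and put
$$
g=(a+us)^2+ur+2u^2a^2\gamma+u^3as\gamma.
$$
Then $P\subseteq\m$ and $\sqrt{P\widehat B}=\sqrt{g\widehat B}$.
\end{proposition}

\begin{proof}
Each of the three terms of $b$ has divisor at least $D$. So $F$ is effective. Consider the \'etale $B$-algebra
$$
B'=\left(\frac{B[U]}{(\gamma U^2-U+1)}\right)\left[\frac{1}{2\gamma U-1}\right].
$$
Since $\gamma\in\m$, the element $u\in\widehat B$ exists by Hensel's lemma, and $U\mapsto u$ defines a homomorphism $B'\to\widehat B$. We also write $u$ for the class of $U$ in $B'$, and regard $g$ as an element of $B'$. Note that $u$ is a unit of $B'$, because $u(1-\gamma u)=1$.

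The ring $C'=C\otimes_BB'$ is \'etale over $C$. So it is normal, and each component of $\Spec C'$ dominates $\Spec C$. Let $D',E',F'$ be the pullbacks of $D,E,F$ to $\Spec C'$. Put $\alpha=r/a^2$ and $\beta=s/a$. Then
$$
\alpha\beta=\gamma,\qquad \dv(\alpha)\geq -2E,\qquad \dv(\beta)\geq -D.
$$
In the total ring of fractions of $C'$, we have
\begin{align}
(1+u\beta)(1+u\alpha)&=1+\gamma u^2+u(\alpha+\beta)=u(1+\alpha+\beta)=\frac{ub}{a^2},\label{eqb}\\
(1+u\beta)^2(1+u\alpha)&=\frac{g}{a^2}.\label{eqg}
\end{align}
The second identity follows by expanding $(a+us)^2(1+ur/a^2)$ and using $rs=a^3\gamma$. By (\ref{eqb}), neither factor vanishes identically on a component. So we can define
$$
F_1=\dv(1+u\beta)+D',\qquad F_2=\dv(1+u\alpha)+2E'.
$$
Both are effective, by the bounds on the poles of $\alpha$ and $\beta$. Since $\dv(a^2)=2D'+2E'$, the identities (\ref{eqb}) and (\ref{eqg}) give
$$
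F'=F_1+F_2,\qquad \dv(g)=2F_1+F_2.
$$
Therefore the zero set of $g$ in $\Spec C'$ is the inverse image of $\mathrm{Supp}\,F$.

Now take images under the surjection $\Spec C'\to\Spec B'$. Images commute with base change, so the zero set of $g$ in $\Spec B'$ is the inverse image of $\nu(\mathrm{Supp}\,F)$. This says $\sqrt{gB'}=\sqrt{PB'}$, and hence $\sqrt{g\widehat B}=\sqrt{P\widehat B}$. Finally $g\in\m\widehat B$, so $P\subseteq\m$.
\end{proof}

\section{The Linkage Theorem}\label{secLink}

We now choose the data in (\ref{factor}) so that $F$ is irreducible.

\begin{proof}[Proof of Theorem \ref{introLink}]
Take $f_1,\ldots,f_{h-1}$ and $Y$ as in Lemma \ref{cut}. Write $Y=\Spec B$, and let $\p\subsetneq\m$ be the ideals of $Z$ and $x$ in $B$. Let $\nu:\widetilde Y=\Spec C\to Y$ be the normalization. It is geometrically integral, of dimension $d-h+1\geq 2$. Since $B_{\p}$ is a discrete valuation ring, there is a unique prime divisor $D$ of $\widetilde Y$ over $Z$, and $D\to Z$ is birational.

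\smallskip
\noindent{\bf Step 1.} We choose $c$, $a$ and $s_0$.

Neither $\m$ nor the conductor of $C$ into $B$ is contained in $\p$. So there is an element $c\in\m\setminus\p$ with $cC\subseteq B$. Then
\begin{equation}\label{cond}
cC\subseteq \m C\cap B=\m .
\end{equation}
Choose $a\in\p$, outside $\p^2B_{\p}$ and outside the finitely many height one primes of $B$ that contain $c$. This is possible, because a vector space over an infinite field is not a finite union of proper subspaces. On $\widetilde Y$, we have $\dv(a)=D+E$, where $E$ is effective and $D$ is not a component of $E$. Each component of $E$ lies over a height one prime of $B$ containing $a$. So $c$ does not vanish identically on any component of $E$. Choose $s_0\in C$ with $\dv(s_0)\geq 3E$ and $\ord_D(s_0)=0$.

\smallskip
\noindent{\bf Step 2.} We choose $b$.

Let $J=\{r\in C:\ord_D(r)\geq 3\}$. Fix $0\neq r_1\in J$ and generators $t_1,\ldots,t_l$ of the $k$-algebra $C$. Let $M\subseteq J$ be a finite dimensional subspace, which generates the ideal $J$ and contains $r_1,r_1t_1,\ldots,r_1t_l$. Consider
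$$
L=k\,a^2+cM+k\,acs_0\subseteq C.
$$
The only prime divisor in the common zero set of $L$ is $D$. Indeed, such a divisor is $D$ or a component of $E$, and $cM$ does not vanish identically on any component of $E$. Since $\ord_D(acs_0)=1$, a general element of $L$ has order one along $D$.

Off its common zero set, $L$ defines a morphism to a projective space. This is an immersion on the open set $\{cr_1\neq 0\}$, because the $t_i$ occur among the ratios to $cr_1$. By (\ref{bertini}), a general $b\in L$ satisfies
$$
\dv(b)=D+F,
$$
where $F\neq D$ is a geometrically integral prime divisor meeting $\{cr_1\neq 0\}$. We may take the coefficient of $a^2$ in $b$ to be nonzero. After scaling,
$$
b=a^2+cr_0+\delta acs_0,\qquad\text{with }r_0\in M,\ \delta\in k.
$$

\smallskip
\noindent{\bf Step 3.} We apply Proposition \ref{factor}.

Since $\dv(r_0s_0)\geq 3D+3E$ and $C$ is normal, $r_0s_0/a^3\in C$. Put
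$$
r=cr_0,\qquad s=\delta cs_0,\qquad \gamma=\delta c^2\,\frac{r_0s_0}{a^3}.
$$
By (\ref{cond}), these elements lie in $\m$. So all the hypotheses of (\ref{factor}) hold. Let $V=\nu(F)$. Since $\nu$ is an isomorphism over $\{c\neq 0\}$, the map $F\to V$ is birational. So $V$ is geometrically integral, of codimension $h$ in $X$. Also $V\neq Z$, because $F\neq D$.

Let $f_h\in\mathcal O(X)$ lift $b\in B$. The zero set of $b$ in $Y$ is $Z\cup V$, which proves (1). By \cite[Proposition 1.4]{F}, the divisor of $b$ on $Y$ is $\nu_*(D+F)=[Z]+[V]$, which proves (2). By (\ref{factor}), $x\in V$, and the ideal of $V$ in $\widehat B$ is generated up to radical by $g$. The kernel of $\widehat A\to\widehat B$ is generated up to radical by $f_1,\ldots,f_{h-1}$. These elements and a lift of $g$ generate $P\widehat A$ up to radical. This proves (3).
\end{proof}

\begin{corollary}\label{chow}
In Theorem \ref{introLink}, assume that $[Z]$ has infinite order in $CH^h(A)$. Then $\ara(P\widehat A)=h<\ara(P)$.
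\end{corollary}

\begin{proof}
Suppose $\ara(P)=h$. Then, on a neighborhood $U$ of $x$, the set $V\cap U$ is the zero set of a section of the trivial bundle of rank $h$. The localized top Chern class of this section is $m[V\cap U]$ with $m>0$, and its image in $CH_{d-h}(U)$ is the top Chern class of the bundle \cite[Proposition 14.1]{F}. So $m[V]=0$ in $CH^h(A)$. This is impossible, because $[V]=-[Z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introSing}]
The cone is geometrically integral of dimension $2h+1$, and is smooth off its vertex. The linear space $Z=\{x_0=\cdots=x_h=0\}$ has codimension $h$ in it. By Lemma \ref{cone}, $[Z]$ has infinite order in $CH^h(A)$. Now apply (\ref{chow}).
\end{proof}

For one equation, we obtain an exact criterion.

\begin{corollary}
Suppose $A$ is the local ring at a closed point of a normal, geometrically integral variety of dimension at least two, over an infinite field. The following are equivalent.
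\begin{enumerate}
\item For all proper ideals $I$, $\ara(I\widehat A)=1$ implies $\ara(I)=1$.
\item The divisor class group of $A$ is torsion.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine (\ref{rankOne}) with the case $h=1$ of (\ref{chow}).
\end{proof}

\section{The Homotopy Obstruction}\label{secObs}

In this section, varieties are over $\BC$ and (co)homology is taken in the classical topology, with integer coefficients. We use the cycle map $\cl:CH_n(W)\to H^{BM}_{2n}(W)$ to Borel--Moore homology \cite[\S 19.1]{F}. Let $\im:\BC^{2n}\to\BR^{2n}$ be the imaginary part, and fix a generator $\tau\in H^{2n}(\BR^{2n},\BR^{2n}\setminus 0)$.

\begin{definition}\label{lambda}
Suppose $\Omega$ is a Zariski open neighborhood of $0$ in $\BC^{2n}$, and $W\subseteq\Omega$ is a Zariski closed subset with $W\cap\BR^{2n}=\{0\}$. Then $\im$ vanishes on $W$ only at $0$. So $\im^*\tau\in H^{2n}(W,W\setminus 0)$. For an $n$-cycle $\zeta$ on $W$, define
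$$
\lambda(\zeta)=\im^*\tau\cap\cl(\zeta)\ \in\ H_0(\{0\})=\BZ.
$$
\end{definition}

Up to a fixed sign, this is the intersection number of $\zeta$ with $\BR^{2n}$ at the origin. By construction, $\lambda$ is a homomorphism $CH_n(W)\to\BZ$. By naturality of the cap product, $\lambda(\zeta)$ does not change when $\Omega$ is shrunk, or when $W$ is replaced by a larger set of the same kind.

\begin{lemma}\label{planes}
Let $\Pi\subseteq\BC^{2n}$ be the linear space $x_{2j}=ix_{2j-1}$, $j=1,\ldots,n$, and let $\overline\Pi$ be its complex conjugate. If $n$ is even, then $\lambda([\Pi]+[\overline\Pi])=\pm2$.
\end{lemma}

\begin{proof}
The map $\im:\Pi\to\BR^{2n}$ is a real linear isomorphism, and $\lambda([\Pi])=\pm1$ is its degree. The same holds for $\overline\Pi$. Conjugation $\Pi\to\overline\Pi$ has degree $(-1)^n$ for the complex orientations. It changes $\im$ into $-\im$, and $-1$ has degree one on $\BR^{2n}$. So $\lambda([\overline\Pi])=(-1)^n\lambda([\Pi])$.
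\end{proof}

The obstruction vanishes on complete intersections with real equations.

\begin{lemma}\label{vanish}
Suppose $f_1,\ldots,f_n\in\BR[x_1,\ldots,x_{2n}]$. Assume that their zero scheme $W$ in $\Omega$ has pure dimension $n$, and that $W\cap\BR^{2n}=\{0\}$. Then the cycle $[W]$ of this scheme satisfies $\lambda([W])=0$.
\end{lemma}

\begin{proof}
Write $f=(f_1,\ldots,f_n):\Omega\to\BC^n$, and let $\mu\in H^{2n}(\BC^n,\BC^n\setminus 0)$ be the orientation class. The $f_j$ form a regular sequence along $W$. So, by \cite[Proposition 7.1 and Theorem 19.2]{F},
$$
\cl([W])=f^*\mu\cap[\Omega]\quad\text{in } H^{BM}_{2n}(W).
$$
Hence $\lambda([W])=(\im^*\tau\cup f^*\mu)\cap[\Omega]$. Consider
$$
\Psi=(\im,f):\Omega\longrightarrow\BR^{2n}\times\BC^n .
$$
This is a map between real manifolds of dimension $4n$, with $\Psi^{-1}(0)=\{0\}$, and $\im^*\tau\cup f^*\mu=\Psi^*(\tau\times\mu)$. So $\lambda([W])$ is, up to sign, the local degree of $\Psi$ at $0$.

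If this degree were nonzero, the image of $\Psi$ would contain a neighborhood of $0$. However, $f$ takes real values wherever $\im$ vanishes. So $\Psi$ omits the points $\left(0,(i\varepsilon,0,\ldots,0)\right)$, for all $\varepsilon>0$. Therefore the degree is zero.
\end{proof}

\section{Regular Local Rings}\label{secReg}

Throughout this section, $n\geq 2$ is even and
$$
X=\{x_1^2+\cdots+x_{2n}^2=0\}\subseteq\BA^{2n}_{\BQ}.
$$
This variety is geometrically integral, is smooth off the origin, and has no real point other than the origin. Let $Z\subseteq X$ be the integral $\BQ$-subvariety with $Z_{\BC}=\Pi\cup\overline\Pi$, as in (\ref{planes}). It has codimension $n-1$ in $X$.

\begin{proposition}\label{lower}
Suppose $V\subseteq X$ is a geometrically integral closed subvariety of dimension $n$ through the origin, and $[Z]+[V]$ is rationally equivalent to zero on $X$. Let $k$ be a formally real field, and let $P$ be the ideal of $V_k$ in the local ring of $\BA^{2n}_k$ at the origin. Then $P$ is prime of height $n$, and $\ara(P)>n$.
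\end{proposition}

\begin{proof}
The first assertion holds because $V$ is geometrically integral. Taking $W=X_{\BC}$ in (\ref{lambda}), we obtain from (\ref{planes}) that
\begin{equation}\label{two}
\lambda([V_{\BC}])=-\lambda([Z_{\BC}])=\pm2 .
\end{equation}
Let $p_1,\ldots,p_l\in\BQ[x_1,\ldots,x_{2n}]$ generate the ideal of $V$. Suppose $\ara(P)=n$. After clearing denominators, there are an integer $N\geq 1$ and polynomials $f_1,\ldots,f_n,\sigma,a_{ij},b_{ji}$ over $k$, such that
\begin{equation}\label{system}
\sigma(0)=1,\qquad f_i=\sum_j a_{ij}p_j,\qquad \sigma p_j^N=\sum_i b_{ji}f_i .
\end{equation}
With $N$ and bounds on the degrees fixed, (\ref{system}) is a finite system of polynomial equations over $\BQ$ in the coefficients. It has a solution in a real closure of $k$. By Tarski's transfer principle \cite[Chapter 5]{BCR}, such a system then has a solution in every real closed field. So we may assume that the polynomials in (\ref{system}) have coefficients in $\BR$.

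Let $\Omega=\{\sigma\neq0\}\subseteq\BC^{2n}$. By (\ref{system}), the zero scheme $W$ of $f_1,\ldots,f_n$ in $\Omega$ has support $V_{\BC}\cap\Omega$. This set is irreducible. So $[W]=m[V_{\BC}\cap\Omega]$ for some $m>0$. By (\ref{two}), $\lambda([W])=\pm2m\neq0$. This contradicts Lemma \ref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introReg}]
First assume $d=2n$. Apply Theorem \ref{introLink} over $\BQ$ to $X$, $Z$ and the origin, with $h=n-1$. Let $V$ be the resulting subvariety, and let $P\subseteq R$ be the ideal of $V_k$. By (\ref{lower}), $P$ is prime of height $n$ and $\ara(P)>n$. By (\ref{introLink}), the ideal of $V$ in $\BQ[[x_1,\ldots,x_{2n}]]$ is generated up to radical by the equation of $X$ and $n-1$ further elements. The same elements generate $P\widehat R$ up to radical. So $\ara(P\widehat R)=n$.

Now let $d>2n$, and let $R_0\subseteq R$ be the local ring in the first $2n$ variables. Extend the prime ideal just constructed from $R_0$ to $R$. It remains prime of height $n$. The inclusions $R_0\to R$ and $\widehat{R_0}\to\widehat R$ have retractions, obtained by setting the remaining variables equal to zero. So neither arithmetic rank changes.
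\end{proof}

\subsection{The Example in Four Variables}

\begin{proof}[Proof of Theorem \ref{introEx}]
Here $n=2$, and $X=\Spec B$ with $B=\BQ[x,y,z,w]/(x^2+y^2+z^2+w^2)$. The ring $B$ is normal. In $B$, we have
$$
pq=x^2z^2-y^2w^2=(x^2+y^2)(y^2+z^2)=ae.
$$
Put $b=a^2+p^3+aq^3$ and $b'=aq+ep^2+q^4$. Then $ab'=qb$.

\smallskip
\noindent{\bf Step 1.} We compute the divisors.

Over $\BC$, the formulas
$$
x+iy=\xi_1\eta_1,\quad z+iw=\xi_1\eta_2,\quad x-iy=\xi_2\eta_2,\quad z-iw=-\xi_2\eta_1
$$
make $(\BA^2\setminus0)\times(\BA^2\setminus0)$ a $\mathbb G_m$-torsor over $X_{\BC}\setminus0$. So divisors can be computed in these coordinates. We have
$$
a=\xi_1\xi_2\eta_1\eta_2,\qquad 2p=\xi_1\xi_2(\eta_2^2-\eta_1^2),\qquad 2q=\eta_1\eta_2(\xi_1^2-\xi_2^2).
$$
The divisor $\{\xi_1\xi_2=0\}$ is $Z$. Let $E=\dv(a)-Z$, which is $\{\eta_1\eta_2=0\}$. Then $\dv(p)\geq Z$ and $\dv(q)\geq E$. Further,
\begin{equation}\label{bb}
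8b=\xi_1\xi_2\,\Phi,\qquad 16b'=(\xi_1^2-\xi_2^2)\,\Phi,
\end{equation}
where
$$
\Phi=8\xi_1\xi_2\eta_1^2\eta_2^2+\xi_1^2\xi_2^2(\eta_2^2-\eta_1^2)^3+\eta_1^4\eta_2^4(\xi_1^2-\xi_2^2)^3 .
$$
So $V:=\dv(b)-Z$ is the divisor $\{\Phi=0\}$. It is defined over $\BQ$.

\smallskip
\noindent{\bf Step 2.} We prove that $V$ is geometrically integral.

Neither $\xi_2$ nor $\eta_2$ divides $\Phi$. So it suffices to work on the open set $\xi_2\eta_2\neq0$ of $X_{\BC}$. This is $\BA^2\times\mathbb G_m$, with coordinates $\xi=\xi_1/\xi_2$, $\eta=\eta_1/\eta_2$ and $t=\xi_2\eta_2$. There, up to a unit, $\Phi$ equals
$$
8\xi\eta^2+\xi^2(1-\eta^2)^3\,t^2+\eta^4(\xi^2-1)^3\,t^4 .
$$
As a polynomial in $t$ over $\BC[\xi,\eta]$, this is primitive and is Eisenstein at $\xi$. Hence it is irreducible.

\smallskip
\noindent{\bf Step 3.} We compute the two ranks.

Apply Proposition \ref{factor} at the origin, with $D=Z$, $r=p^3$, $s=q^3$ and $\gamma=e^3$. It follows that $V$ contains the origin, and that the ideal of $V$ in $\widehat B$ is generated up to radical by
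$$
g=(a+uq^3)^2+up^3+2u^2a^2e^3+u^3aq^3e^3=(a+uq^3)^2+up\,(p+ueq^2)^2 .
$$
The second equality uses $pq=ae$.

The forms $\xi_1\xi_2$ and $\xi_1^2-\xi_2^2$ have no common zero on $\BA^2\setminus0$. So, by (\ref{bb}), the common zero set of $b,b'$ on $X$ is $V$. Therefore $\sqrt I$ is the ideal of $V_k$ in $R$, and the assertion on $I\widehat R$ follows. Since $[Z]+[V]=\dv(b)$, Proposition \ref{lower} shows that $\sqrt I$ is prime of height two and that $\ara(I)\geq3$. As $I$ has three generators, $\ara(I)=3$.
\end{proof}

\begin{remark}
The element $u$ is algebraic. So, in all our examples, the arithmetic rank drops already in an \'etale neighborhood with the same residue field, and in particular in the henselization.
\end{remark}

\appendix

\section{Cycles on a Quadric Cone}\label{secApp}

The following standard fact was used in the proof of Theorem \ref{introSing}. We include a proof, because we need it for the local ring at the vertex.

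\begin{lemma}\label{cone}
Suppose $k$ is a field and $h\geq1$. Let $X\subseteq\BA_k^{2h+2}$ be the cone $\sum_{i=0}^hx_iy_i=0$, let $A$ be its local ring at the vertex, and let $Z=\{x_0=\cdots=x_h=0\}$. Then $[Z]$ has infinite order in $CH^h(A)$.
\end{lemma}

\begin{proof}
Let $Q$ be the split projective quadric of dimension $2h$ under $X$, with hyperplane class $H$. By \cite[\S 68]{EKM}, $CH_h(Q)$ is free on the classes $\ell,\ell'$ of the two families of maximal linear subspaces, $CH_{h+1}(Q)$ is generated by $H^{h-1}$, and $H^h=\ell+\ell'$. So, by \cite[Example 2.6.3]{F},
$$
CH_{h+1}(X)=CH_{h+1}(X\setminus0)=\frac{CH_h(Q)}{H\cdot CH_{h+1}(Q)}\cong\BZ,
$$
and $[Z]$ is a generator.

Let $U$ be an open neighborhood of the vertex. The tangent cone of $U$ at the vertex is $X$, and that of $Z\cap U$ is $Z$. Specialization to the tangent cone \cite[Proposition 5.2]{F} is therefore a homomorphism $CH_{h+1}(U)\to CH_{h+1}(X)$, sending $[Z\cap U]$ to $[Z]$. So $[Z\cap U]$ has infinite order for every $U$.
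\end{proof}

\end{document}
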